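\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Count}{\#\mathsf{Count}}
\newcommand{\Obs}{\#\mathsf{Obs}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prob}[3]{\begin{list}{}{\itemsep0pt\parsep0pt\topsep5pt}
\item \emph{Name.} #1 \item \emph{Instance.} #2 \item \emph{Output.} #3\end{list}}

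\title{Local observables versus counting:\\ a classification for multi-spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an algorithm for the mean of a local observable of a Gibbs distribution yields an algorithm for the partition function. Earlier approximation-preserving reductions apply to vertex and edge statistics of 2-spin systems and of the ferromagnetic Potts model, and only in regimes where counting was already known to be hard. We allow any number of spins, arbitrary temperatures and fields, and observables of any fixed range. We assume only that the interaction matrix is invertible and that the hard constraints, if there are any, are permissive.

Suppose the system is not a tensor product. We show that the mean of every local observable is either given by a local formula, or is equivalent to approximate counting for the \emph{same} system with the \emph{same} degree bound $\Delta\geq3$. For a general system, each observable is equivalent to counting for a product of some of its prime factors. The reductions are deterministic, apply also to bipartite graphs, and tolerate additive error $n^{1-\delta}$ in the observable. As consequences, the susceptibility of the antiferromagnetic Potts model is hard to approximate wherever its partition function is, and counting $q$-colourings for $q\geq\Delta+1$ is equivalent to estimating a single average.
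\end{abstract}

\section{Introduction}

Suppose that an algorithm estimates, for every graph, the mean of one local statistic of a random colouring. Is this enough to count the colourings? Does the answer depend on the statistic, or on whether the model has a phase transition?

If the temperature is part of the input, questions of this kind have a standard answer: the mean energy is a derivative of the logarithm of the partition function, and one integrates it. The difficulty arises when the model is fixed. For exact computation, Sinclair and Srivastava~\cite{SS14} and Schulman, Sinclair and Srivastava~\cite{SSS15} proved \#P-hardness for several natural averages. For approximation, Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV20} proved NP-hardness for the magnetization of antiferromagnetic 2-spin systems in the tree non-uniqueness region. In~\cite{GSV22}, which is our starting point, the same authors gave reductions from counting problems. They obtained \#BIS-hardness for vertex-edge observables of these systems on bipartite graphs, and for the susceptibility of the low-temperature ferromagnetic Potts model. Here \#BIS is the problem of approximately counting independent sets in bipartite graphs.

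The reductions of \cite{GSV20,GSV22} use gadgets with coexisting phases to simulate another model that is known to be hard. They therefore give no information where the complexity of counting is open, and each new model needs its own analysis. Colourings and the antiferromagnetic Potts model are mentioned in~\cite{GSV22} as further targets. The complexity of \#BIS is itself unsettled: Liu and Yin~\cite{LY26} recently gave an approximation algorithm running in time $\exp(\widetilde O(n^{1/3}))$.

We compare an observable directly with the partition function of its own model, without using phase transitions or hardness assumptions. To \emph{estimate} a mean is to compute it within additive error $\epsilon$, and to \emph{approximate} a partition function is to compute it within a factor $e^{\pm\epsilon}$. In both cases $\epsilon$ is part of the input. Two problems are \emph{equivalent} if each can be solved, with an oracle for the other, by a deterministic algorithm running in time polynomial in the size of the graph and $1/\epsilon$. Equivalent problems have polynomial-time schemes together or not at all, and this applies to both randomized and deterministic schemes. Our first example concerns colourings.

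\begin{theorem}\label{thm:col}
Let $\Delta\geq3$ and $q\geq\Delta+1$. On graphs of maximum degree at most $\Delta$, approximately counting proper $q$-colourings is equivalent to estimating the expected number of two-edge paths whose ends receive the same colour in a uniformly random proper $q$-colouring.
\end{theorem}

To our knowledge it is open whether colourings can be counted efficiently throughout this range. Theorem~\ref{thm:col} shows that the question is about one average.

\subsection{The Potts model}

The $q$-state Potts model with edge activity $\beta>0$ gives the weight $\beta^{m(\sigma)}$ to each $\sigma:V\to[q]$, where $m(\sigma)$ is the number of monochromatic edges. The partition function is the sum of these weights. Following~\cite{GSV22}, we call the mean of $m(\sigma)$ the \emph{susceptibility}.

\begin{theorem}\label{thm:potts}
Let $q\geq2$, $\Delta\geq3$ and $\beta>0$ with $\beta\neq1$. On graphs of maximum degree at most $\Delta$, estimating the susceptibility is equivalent to approximating the partition function. The same holds on bipartite graphs of maximum degree at most $\Delta$.
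\end{theorem}

For even $q\geq4$ and $\beta<1-q/\Delta$, the partition function has no fully polynomial randomized approximation scheme (FPRAS) on $\Delta$-regular graphs unless $\mathrm{NP}=\mathrm{RP}$~\cite{GSV15}. So the susceptibility has none either. For $q\geq3$ and $\beta>(q-2)/((q-1)^{1-2/\Delta}-1)$, the partition function is \#BIS-hard on bipartite graphs of maximum degree $\Delta$~\cite{GSVY16}, and we recover the Potts theorem of~\cite{GSV22}.

\subsection{General spin systems}

A \emph{spin system} $\Sc=(Q,A,\lambda)$ consists of a finite set $Q$ of spins, a symmetric nonnegative matrix $A\in\R^{Q\times Q}$ and a positive vector $\lambda\in\R^Q$. For a simple graph $G=(V,E)$ and $\sigma:V\to Q$, put
\[
w_G(\sigma)=\prod_{v\in V}\lambda(\sigma_v)\prod_{uv\in E}A(\sigma_u,\sigma_v),\qquad
Z_\Sc(G)=\sum_\sigma w_G(\sigma),\qquad \mu_G=w_G/Z_\Sc(G).
\]
All numerical parameters in this paper are fixed reals that can be computed to $t$ bits in time polynomial in $t$.

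\begin{definition}
The system is \emph{$\Delta$-admissible} if $A$ is invertible and the system is \emph{permissive}: for all $x_1,\dots,x_\Delta\in Q$ there is $y\in Q$ with $A(x_i,y)>0$ for every $i$.
\end{definition}

This includes every invertible positive matrix, with arbitrary $\lambda$. It also includes the hard-core model and $q$-colourings with $q\geq\Delta+1$.

\begin{definition}
A \emph{local observable} is a finite list of connected graphs $F$, called \emph{patterns}, with functions $f_F:Q^{V(F)}\to\R$. Its value and its mean on $G$ are
\[
o_G(\sigma)=\sum_F\ \sum_{\pi:F\hookrightarrow G}f_F(\sigma\circ\pi),\qquad \Oc(G)=\mathbf{E}_{\sigma\sim\mu_G}[o_G(\sigma)],
\]
where $\pi$ ranges over injective homomorphisms, which we call \emph{copies} of $F$. A \emph{vertex-edge observable} has the form $o_G(\sigma)=\sum_v a(\sigma_v)+\sum_{uv}b(\sigma_u,\sigma_v)$ with $b$ symmetric.
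\end{definition}

Let $\Gamma=\Aut(\Sc)$ be the group of permutations of $Q$ that preserve $A$ and $\lambda$. Averaging each $f_F$ over $\Gamma$ does not change $\Oc$. We write $\bar a,\bar b$ for the averages of $a,b$.

Some means are easy to compute. We call $\Oc$ \emph{locally determined} if, for any ordering of the edges of $G$, the value $\Oc(G)$ is a sum of one term for each vertex and each edge, where a term depends only on the neighbourhood of a fixed radius and the relative order of the edges in it.

There is one more obstruction to equivalence. The \emph{product} of two systems is $\Sc_1\otimes\Sc_2=(Q_1\times Q_2,A_1\otimes A_2,\lambda_1\otimes\lambda_2)$. It describes two independent models on the same graph. Take the product of the ferromagnetic Ising model and an NP-hard antiferromagnetic Potts model. The susceptibility of the Ising factor can be estimated efficiently, by the FPRAS of Jerrum and Sinclair~\cite{JS93} and Theorem~\ref{thm:potts}. The partition function of the product is nevertheless NP-hard to approximate. Call a system \emph{prime} if it has at least two spins and is not isomorphic to a product of two systems with at least two spins each. Every system with a prime number of spins is prime, and so are the Potts models of Theorem~\ref{thm:potts} and the colouring models of Theorem~\ref{thm:col}. Our main results show that there are no further obstructions.

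\begin{theorem}\label{thm:prime}
Let $\Delta\geq3$, let $\Sc$ be prime and $\Delta$-admissible, and let $o$ be a local observable. On graphs of maximum degree at most $\Delta$, either $\Oc$ is locally determined, or estimating $\Oc$ is equivalent to approximating $Z_\Sc$.

For a vertex-edge observable, the first alternative holds if $\bar a$ is constant and $\bar b$ is constant on the support of $A$. Otherwise the second alternative holds.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\Delta\geq3$, let $\Sc=\Pc_1\otimes\dots\otimes\Pc_N$ be $\Delta$-admissible with each $\Pc_c$ prime, and let $o$ be a local observable. There is a set $J\subseteq[N]$ such that the following hold on graphs of maximum degree at most $\Delta$, where $\Vc=\bigotimes_{c\in J}\Pc_c$.
\begin{enumerate}
\item Estimating $\Oc$ is equivalent to approximating $Z_\Vc$. If $J=\emptyset$, then $\Oc$ is locally determined.
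\item For every fixed $\delta>0$, an oracle for $\Oc(G)$ with additive error $|V(G)|^{1-\delta}$ already suffices to approximate $Z_\Vc$.
\item For a vertex-edge observable, $J$ is the set of coordinates on which $\bar a$, or the restriction of $\bar b$ to the support of $A$, depends.
\end{enumerate}
\end{theorem}

Both theorems also hold for bipartite graphs, with products and automorphisms taken in the two-sided sense of Section~\ref{sec:bip}. Since $|\Oc(G)|=O(|V(G)|)$, an FPRAS for $\Oc$ gives additive estimates. Hence every hardness result for $Z_\Vc$ rules out an FPRAS for $\Oc$ under the same assumption.

Our proofs use both parts of admissibility. In particular, they do not cover singular interaction matrices or colourings with $q\leq\Delta$. The theorems compare problems, and do not decide the complexity of \#BIS or of any other counting problem.

\subsection{Outline of the rest of the paper}

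Section~\ref{sec:hard} gives the reduction from counting to observables, and Section~\ref{sec:easy} gives the converse. Section~\ref{sec:bip} treats bipartite graphs. Theorems~\ref{thm:col} and~\ref{thm:potts} are deduced in Appendix~\ref{app:ex}, and two algebraic lemmas are proved in Appendix~\ref{app:alg}.

Several ingredients come from earlier work. The idea of comparing two gadgets that have the same effect on the distribution but different effects on the observable is from~\cite{GSV20,GSV22}. We use an algebraic version of it. Lemma~\ref{lem:span} is a bounded-degree form of a theorem of Lov\'asz~\cite{Lov06}, proved by the interpolation techniques of~\cite{DG00,LS09}; see also~\cite{GCD23}. Lemma~\ref{lem:aut} is a weighted analogue of the refinement theorems for products of graphs~\cite{McK71} and of metric spaces~\cite{Tar92}. The calculation in Lemma~\ref{lem:split} is a relative form of the classical rigidity of separable algebras~\cite{Ger64}. We prove all of these statements in the form that we need.

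\section{From observables to counting}\label{sec:hard}

Fix $\Delta$, $\Sc=\Pc_1\otimes\dots\otimes\Pc_N$ and $o$ as in Theorem~\ref{thm:main}. All graphs have maximum degree at most $\Delta$, and implicit constants depend only on $\Delta,\Sc,o$. A product is admissible if and only if its factors are. We scale every system so that the largest entries of $A$ and of $\lambda$ equal $1$. We take isomorphic prime factors to be equal, and say that they have the same \emph{type}. We also assume that every $f_F$ is $\Gamma$-invariant. We consider two problems, the first for any admissible system $\Sc'$.

\prob{$\Count(\Sc')$.}{A graph $G$ and $\epsilon>0$.}{A number within a factor $e^{\pm\epsilon}$ of $Z_{\Sc'}(G)$.}
\prob{$\Obs(\Sc,o)$.}{A graph $G$ and $\epsilon>0$.}{A number within $\pm\epsilon$ of $\Oc(G)$.}

Definition~\ref{def:vis} below declares each factor $\Pc_c$ \emph{visible} or \emph{invisible}. Let $J$ be the set of indices of the visible factors, and let $\Vc$ be their product. The classification rests on three lemmas.

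\begin{lemma}\label{lem:hard}
If $\Pc_c$ is visible, then $\Count(\Pc_c)$ reduces to $\Obs(\Sc,o)$.
\end{lemma}
\begin{lemma}\label{lem:easy}
$\Obs(\Sc,o)$ reduces to $\Count(\Vc)$. If no factor is visible, then $\Oc$ is locally determined.
\end{lemma}
\begin{lemma}\label{lem:ve}
For a vertex-edge observable, $\Pc_c$ is visible if and only if $\bar a$, or the restriction of $\bar b$ to the support of $A$, depends on coordinate $c$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:prime} and~\ref{thm:main} (assuming Lemmas~\ref{lem:hard}--\ref{lem:ve})]
Since $Z_\Vc=\prod_{c\in J}Z_{\Pc_c}$, the lemmas give parts 1 and 3 of Theorem~\ref{thm:main}. Patterns are connected, so the mean on $t$ disjoint copies of an $n$-vertex graph $G$ is $t\,\Oc(G)$. An error of $(tn)^{1-\delta}$ on this graph becomes an error of at most $\epsilon$ in $\Oc(G)$ once $t\geq(n/\epsilon)^{1/\delta}$. This gives part 2. Theorem~\ref{thm:prime} is the case $N=1$.
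\end{proof}

\subsection{Proof overview of Lemma~\ref{lem:hard}}

It suffices to approximate the ratio $Z(G)/Z(G-e)$ for an edge $e$. This ratio is determined by the joint distribution $D$ of the spins at the two ends of the deleted edge. We replace $e$ by each of a fixed finite set of gadgets, and estimate the observable on the resulting graphs. Each answer gives one linear equation in $D$ and an auxiliary unknown, which records the contribution of the rest of the graph.

We must show that these equations determine $D$. Suppose that they have a second solution $\widetilde D$. Cross-multiplying gives identities that are quadratic in the gadget. They are therefore \emph{linear} identities for the system $\Sc\otimes\Sc$, with $D$ in one copy and $\widetilde D$ in the other. This lets us take arbitrary signed combinations of gadgets in the analysis, although the algorithm never uses them.

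Signed combinations can fix spins up to an automorphism of $\Sc\otimes\Sc$. If $\Sc$ is prime, the only automorphism that mixes the two copies is, up to symmetries of each copy, their exchange. The identities then force $D$ and $\widetilde D$ to be proportional. If $\Sc$ is a product, its factors can be exchanged one at a time, and we recover exactly the factors on which the observable depends.

\subsection{The gadgets}

Let $\Lambda=\mathrm{diag}(\lambda)$ and $T=\Lambda^{1/2}A\Lambda^{1/2}$. The matrix $T$ is symmetric and invertible. Permissiveness has three consequences.
\begin{enumerate}
\item[(P1)] Every assignment of spins to pairwise non-adjacent vertices extends greedily to a configuration of positive weight.
\item[(P2)] All entries of $T^j$ are positive for even $j\geq2$.
\item[(P3)] $Z(G)/Z(G-e)$ lies between two positive constants.
\end{enumerate}
For the lower bound in (P3), take a configuration of positive weight on $G-e$, and give one end of $e$ a spin compatible with all its neighbours in $G$. This map is at most $|Q|$-to-one and changes weights by a bounded factor.

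Let $K$ be a graph with an ordered list of $k$ distinct vertices, called \emph{terminals}. Its \emph{tensor} $z_K\in\R^{Q^k}$ has entries $z_K(x)$ equal to the total weight of the configurations with spins $x$ on the terminals, where a terminal contributes $\sqrt\lambda$ in place of $\lambda$. Identifying two terminals then corresponds to contracting two indices. A path with $j$ edges and terminal ends has tensor $T^j$. We write $M_jz$ for the result of applying a matrix $M$ to the $j$th index of $z$, and $\ip{\cdot}{\cdot}$ for the entrywise inner product. The tensor of $K$ in a product system is the product of its tensors in the factors.

\subsubsection{Gadgets with legs}

Let $r\geq1$ bound the number of edges of a pattern, and fix an even integer $L\geq r$.

\begin{definition}
A \emph{gadget} is a graph with $k\geq0$ terminals of degree one. Each terminal must be an end of a path with $L$ edges, its \emph{leg}, whose internal vertices have degree two. The legs must be edge-disjoint. To \emph{glue} two terminals is to identify them into one ordinary vertex.
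\end{definition}

Disjoint unions and gluings of gadgets are gadgets. By (P1), the tensor of a gadget is positive. To keep track of the observable we use a formal variable $\theta$ with $\theta^2=0$. We call $z$ the \emph{real part} of $z+\theta y$, and $y$ its \emph{$\theta$-part}.

\begin{lemma}\label{lem:glue}
One can assign to each gadget $K$ a $\Gamma$-invariant tensor $y_K$ so that $\bz_K=z_K+\theta y_K$ has the following properties. Disjoint union corresponds to tensor product, gluing corresponds to contraction, and a graph $G$ without terminals has $\bz_G=Z_\Sc(G)(1+\theta\,\Oc(G))$.
\end{lemma}
\begin{proof}
Define $y^0_K$ like $z_K$, with each configuration also multiplied by the value of the observable. In this value, omit the one-vertex copies at the terminals.

Glue two terminals into a vertex $t$. They were at distance at least $2L>r$, so no copy contained both. The copies that $y_K^0$ fails to count in the glued graph are those consisting of $t$ alone and those containing both edges at $t$. All of these lie in the interior of the path with $2L$ edges formed by the two legs. Their total contribution is obtained by replacing the tensor $T^{2L}$ of this path by a fixed matrix $W$. The matrix $W$ is $\Gamma$-invariant, and it is symmetric because the path can be reflected. Equivalently, the contribution is the contraction of the two indices of $z_K$ through $S=T^{-L}WT^{-L}$. Now put
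\begin{equation}\label{eq:y}
y_K=y_K^0+\tfrac12\sum_{j=1}^kS_jz_K .
\end{equation}
On contracting two indices, their two terms in the sum supply exactly the missing copies. The other two properties are immediate.
\end{proof}

\subsubsection{Limit gadgets and visible factors}

\begin{definition}
A tensor $z+\theta y$ with $k$ indices is a \emph{limit gadget} if every real polynomial that vanishes at $(z_K,y_K)$ for all gadgets $K$ with $k$ terminals also vanishes at $(z,y)$.
\end{definition}

Limit gadgets are $\Gamma$-invariant. They are closed under tensor products, contractions and permutations of indices, since these are polynomial maps. They occur only in the analysis, and they let us undo the effect of the legs.

\begin{lemma}\label{lem:powers}
Let $\bM=M+\theta Y$ be a limit gadget with $2k$ indices, viewed as a $Q^k\times Q^k$ matrix, and suppose that $M$ is invertible.
\begin{enumerate}
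\item[(a)] $\bM^j$ is a limit gadget for every integer $j$.
\item[(b)] If $M$ is diagonal with positive diagonal entries, then there is a limit gadget $I+\theta Y'$ with $Y'(x,x)=Y(x,x)/M(x,x)$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The powers of $\bM$ are read off from those of the invertible real matrix $\left(\begin{smallmatrix}M&Y\\0&M\end{smallmatrix}\right)$. So each entry of the real part and the $\theta$-part of $\bM^j$ is a function of $j\in\mathbb Z$ of the form $\sum_\alpha p_\alpha(j)\alpha^j$, with polynomials $p_\alpha$ and distinct nonzero $\alpha$. Such functions form a ring, and one that vanishes for all $j\geq1$ has all $p_\alpha=0$.

Let $\Phi$ be a polynomial vanishing on gadgets. Then $\Phi(\bM^j)$ vanishes for $j\geq1$, so it is zero in this ring. This proves (a). In (b) all $\alpha$ are positive. Apply the ring homomorphism $\sum p_\alpha(j)\alpha^j\mapsto\sum p_\alpha(1)$ to the entries of $\bM^j$. The result is a real zero of every such $\Phi$. The homomorphism sends $M^j$ to $I$, and sends the diagonal entry $jM(x,x)^{j-1}Y(x,x)$ of the $\theta$-part to $Y(x,x)/M(x,x)$.
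\end{proof}

A tuple $x\in Q^k$ has $N$ \emph{coordinates}. The $c$th of them is a $k$-tuple of spins of $\Pc_c$.

\begin{definition}\label{def:vis}
The factor $\Pc_c$ is \emph{visible} if there are two limit gadgets $z+\theta y$ and $z+\theta y'$, with the same entrywise positive real part, such that the function $\varphi(x)=(y(x)-y'(x))/z(x)$ depends on coordinate $c$ of $x$.
\end{definition}

The function $\varphi$ is $\Gamma$-invariant. Thus it is symmetric in coordinates of the same type, and visibility depends only on the type. The next two lemmas are proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:span}
For an admissible system, the tensors of the gadgets with $k$ terminals span the space of all tensors in $\R^{Q^k}$ that are invariant under its automorphism group.
\end{lemma}

\begin{lemma}\label{lem:aut}
Every automorphism of a product of admissible prime systems is the composition of automorphisms of the individual factors with a type-preserving permutation of the factors.
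\end{lemma}

\subsection{The reduction -- proof of Lemma~\ref{lem:hard}}

For $\bz=z+\theta y$, define its \emph{double} to be
\[
\hat z+\theta\hat y=(z+\theta y)\otimes(z-\theta y),\qquad\text{so that}\qquad \hat z=z\otimes z,\quad \hat y=y\otimes z-z\otimes y .
\]
We view the double as a tensor over the spin set $Q\times Q$. For a gadget, $\hat z$ is its tensor in $\Sc\otimes\Sc$. Doubling commutes with tensor products and contractions. Let $\mathcal L_k$ be the real linear span of the doubles of the gadgets with $k$ terminals. It contains the double of every limit gadget, because a linear functional that vanishes on $\mathcal L_k$ is a polynomial in $(z,y)$ that vanishes on gadgets. Fix a finite set $\Gc$ of two-terminal gadgets whose doubles span $\mathcal L_2$.

\paragraph{The algorithm.}
Let $G$ have $n$ vertices, let $e=uv$ be an edge, and let $\eta>0$ be small. Form a gadget $H$ from $G-e$ by attaching a leg to each of $u$ and $v$. Put $D=z_H/\|z_H\|_1$ and $C=y_H/\|z_H\|_1$. The entries of $C$ are $O(n)$. Also $D=\bigotimes_cD_c$, where $D_c$ is the normalized tensor of $H$ in $\Pc_c$. Each $D_c$ is invariant under $\Aut(\Pc_c)$ and depends only on the type of $\Pc_c$. By (P2), its entries are at least a constant $\kappa>0$.

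For $g\in\Gc$, let $G_g$ be obtained by gluing $g$ to $H$ at both terminals. Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:true}
\Oc(G_g)\ip{D}{z_g}=\ip{C}{z_g}+\ip{D}{y_g}.
\end{equation}
Use the oracle to compute $f_g=\Oc(G_g)\pm\eta$ for all $g\in\Gc$.

A \emph{candidate} is a pair $(\widetilde D,\widetilde C)$ with entries as follows. The matrix $\widetilde D=\bigotimes_c\widetilde D_c$ has factors $\widetilde D_c$ that are $\Aut(\Pc_c)$-invariant, depend only on the type, and have entries in $[\kappa/2,1]$. The entries of $\widetilde C$ obey the same $O(n)$ bound as those of $C$. Search a grid of candidates of mesh $\eta/n$ for one that satisfies
\begin{equation}\label{eq:test}
f_g\ip{\widetilde D}{z_g}=\ip{\widetilde C}{z_g}+\ip{\widetilde D}{y_g}+O(\eta)\qquad(g\in\Gc).
\end{equation}
With a suitable constant in the error term, the grid point nearest to $(D,C)$ passes. The dimension is constant, so the search takes time polynomial in $n/\eta$.

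\paragraph{Every candidate that passes is accurate.}
Replace $f_g$ by $\Oc(G_g)$ in \eqref{eq:test}, at a cost of $O(\eta)$. Multiply \eqref{eq:true} by $\ip{\widetilde D}{z_g}$, multiply \eqref{eq:test} by $\ip{D}{z_g}$, and subtract. We obtain
\[
\ip{C\otimes\widetilde D-D\otimes\widetilde C}{\hat z_g}+\ip{D\otimes\widetilde D}{\hat y_g}=O(\eta)\qquad(g\in\Gc).
\]
This is linear in the double of $g$. Hence, for every fixed $X$,
\begin{equation}\label{eq:null}
\theta X\in\mathcal L_2\quad\Longrightarrow\quad\ip{D\otimes\widetilde D}{X}=O(\eta).
\end{equation}

Let $z,\varphi$ witness that $\Pc_c$ is visible, and let $k$ be the number of their indices. For $\rho=(x,x')\in(Q\times Q)^k$, write $\Phi(\rho)=\varphi(x)-\varphi(x')$. The difference of the doubles of the two limit gadgets is $\theta\hat z\Phi$, with the product taken entrywise, and it belongs to $\mathcal L_k$.

Let $\widehat\Gamma=\Aut(\Sc\otimes\Sc)$. Fix $\rho\in(Q\times Q)^k$ and $\omega\in(Q\times Q)^2$. By Lemma~\ref{lem:span} for $\Sc\otimes\Sc$, some element of $\mathcal L_{k+2}$ has real part $\sum_{\gamma\in\widehat\Gamma}\mathbf 1_{(\gamma\rho,\gamma\omega)}$. Contract it with $\theta\hat z\Phi$. Its own $\theta$-part drops out, since $\theta^2=0$. The tensor $\hat z$ is positive and $\widehat\Gamma$-invariant, so after division by $\hat z(\rho)$ we find that $\theta\sum_\gamma\Phi(\gamma\rho)\mathbf 1_{\gamma\omega}\in\mathcal L_2$. Now apply \eqref{eq:null} and Lemma~\ref{lem:aut}. Automorphisms of individual factors preserve $\Phi$ and $D\otimes\widetilde D$, so
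\begin{equation}\label{eq:perm}
\sum_\pi\Phi(\pi\rho)\,(D\otimes\widetilde D)(\pi\omega)=O(\eta),
\end{equation}
where $\pi$ ranges over the type-preserving permutations of the $2N$ coordinates of $\Sc\otimes\Sc$.

Choose a pair of spins $p_d$ of each $\Pc_d$, depending only on its type, and let $p$ be any pair of spins of $\Pc_c$. Let $\omega$ have the value $p_d$ in both copies of each coordinate $d$, except that coordinate $c$ of the first copy has the value $p$. Call this exceptional coordinate $*$, and put $\zeta=\prod_dD_d(p_d)\widetilde D_d(p_d)=\Omega(1)$. Then $(D\otimes\widetilde D)(\pi\omega)$ equals $\zeta D_c(p)/D_c(p_c)$ if $\pi$ sends $*$ to the first copy, and equals $\zeta\widetilde D_c(p)/\widetilde D_c(p_c)$ otherwise. Exchanging the two copies pairs these two kinds of permutations and changes the sign of $\Phi$. Thus \eqref{eq:perm} becomes
\begin{equation}\label{eq:ratio}
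\bigg(\frac{D_c(p)}{D_c(p_c)}-\frac{\widetilde D_c(p)}{\widetilde D_c(p_c)}\bigg)\Psi(\rho)=O(\eta),
\qquad \Psi(\rho)=\sum_{\pi\text{ sends $*$ to the first copy}}\Phi(\pi\rho).
\end{equation}

We claim that $\Psi$ is not identically zero. Give coordinate $*$ of $\rho$ the value $\xi$. Draw all other coordinates independently, using one arbitrary probability distribution for each type. Since $\varphi$ is symmetric within types, the mean of $\Psi$ is a positive multiple of $\mathbf E[\varphi(\xi,\cdot)]-\mathbf E[\varphi]$, where $\xi$ occupies coordinate $c$. If $\Psi\equiv0$, then for all $\xi,\xi'$ the function $\varphi(\xi,\cdot)-\varphi(\xi',\cdot)$ has mean zero for all these distributions. This mean is a polynomial, homogeneous in each distribution, so it vanishes identically. By symmetry within types, its coefficients are positive multiples of the values of the function. So $\varphi$ does not depend on coordinate $c$, a contradiction.

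Using a fixed $\rho$ with $\Psi(\rho)\neq0$ in \eqref{eq:ratio}, we see that the algorithm finds $D_c$, up to scaling, with relative error $O(\eta)$.

\paragraph{Recovering the partition function.}
Work now in $\Pc_c$, and let $z'$ be the tensor of $G-e$ with terminals $u,v$. Then
\[
z'=T^{-L}z_HT^{-L},\qquad Z(G)=\ip{z'}{T},\qquad Z(G-e)=\ip{z'}{\sqrt\lambda\otimes\sqrt\lambda}.
\]
So $Z(G)$ and $Z(G-e)$ are fixed linear functions of $z_H$. By (P3), both are $\Theta(\|z_H\|_1)$. We therefore obtain their ratio with relative error $O(\eta)$. Delete the edges one at a time, take $\eta$ to be a small constant times $\epsilon/n$, and multiply the ratios. The partition function of the edgeless graph is explicit, so this proves Lemma~\ref{lem:hard}.\qed

\section{From counting to observables}\label{sec:easy}

Write $\Sc=\Vc\otimes\Uc$, where $\Uc$ is the product of the invisible factors. We must compute $\Oc$ without any oracle for $\Uc$. Individual terms of $o$ may well depend on $\Uc$, with the dependence cancelling in the sum. We will rewrite $\Oc(G)$ as a sum of local terms from which $\Uc$ has been removed.

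\subsection{The gadgets}

Each real part in this section has the form $z=z^\Vc\otimes z^\Uc$, where $z^\Vc$ and $z^\Uc$ result from the same construction in $\Vc$ and in $\Uc$. We say that a tensor \emph{splits} (relative to $z$) if it equals $X\otimes z^\Uc$ for some tensor $X$ over the spins of $\Vc$. We say that $z+\theta y$ splits if $y$ does. Splitting is preserved by tensor products, contractions and matrix inversion.

Let $\bP$ and $\bP'$ be the tensors $\bz$ of the paths with $2L$ and $2L+1$ edges. They are symmetric and commute. By Lemma~\ref{lem:powers}, the following are limit gadgets.
\begin{itemize}
\item The identity matrix $I$, with zero $\theta$-part.
\item The symmetric matrix $\bB=\bP'\bP^{-2}$, whose real part is $T^{1-2L}$.
\item The symmetric tensor $\bE=E+\theta Y$ with three indices, obtained by taking three paths with $2L$ edges that share one end, and applying $\bP^{-1}$ at each of the other ends. The tensor $E$ is diagonal, with $E(x,x,x)=s(x):=\lambda(x)^{-1/2}$.
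\end{itemize}

\begin{lemma}\label{lem:diff}
If two limit gadgets have the same real part $z=z^\Vc\otimes z^\Uc$, which is nonnegative and nonzero, then the difference of their $\theta$-parts splits.
\end{lemma}
\begin{proof}
Apply $\bP$ at every index. By (P2), the common real part becomes positive. By Definition~\ref{def:vis}, the new difference divided by the new real part depends only on the visible coordinates. So the new difference splits. It is obtained from the old one by applying the invertible matrix $T^{2L}=T_\Vc^{2L}\otimes T_\Uc^{2L}$ at every index, so the old difference splits too.
\end{proof}

For an antisymmetric matrix $R$, the \emph{adjustment} of $z+\theta y$ by $R$ is $z+\theta(y-\sum_jR_jz)$. By antisymmetry, adjustment commutes with contraction. It also commutes with tensor products, fixes tensors without indices, and preserves the differences in Lemma~\ref{lem:diff}. It is an invertible linear map on the pairs $(z,y)$. Hence Lemmas~\ref{lem:powers} and~\ref{lem:diff} remain valid for adjusted limit gadgets.

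\begin{lemma}\label{lem:split}
Let $C(x,x')=Y(x,x',x')/s(x')$ and $R=(C-C^{\mathsf T})/2$. After adjustment by $R$, the tensor $\bE$ splits, and so does $\bz_K$ for every gadget $K$.
\end{lemma}
\begin{proof}
In this proof $a,b,c,d$ denote spins, and $[\cdot]$ is an indicator. The two limit gadgets $\sum_m\bE(a,b,m)\bE(m,c,d)$ and $\sum_m\bE(a,c,m)\bE(m,b,d)$ have the same real part $s(a)^2[a=b=c=d]$. By Lemma~\ref{lem:diff}, the difference $X$ of their $\theta$-parts splits. Explicitly,
\[
X(a,b,c,d)=[c=d]s(c)Y(a,b,c)+[a=b]s(a)Y(a,c,d)-[b=d]s(b)Y(a,b,c)-[a=c]s(a)Y(a,b,d).
\]
Put $X'(a,b,c)=X(a,b,c,c)/s(c)$ and $\Sigma(a,c)=X(a,a,c,c)/(2s(a)s(c))$. Then $X'$ splits relative to $E$, and $\Sigma$ splits relative to $I$. Setting $d=c$ in the display, and then also $b=a$, gives
\[
Y=X'+C_1E+C_2E-(C^{\mathsf T})_3E,\qquad \tfrac12(C+C^{\mathsf T})=\Sigma+\mathrm{diag}(\alpha),
\]
where $\alpha(x)=C(x,x)$. Consequently
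\begin{equation}\label{eq:Eadj}
Y-(R_1+R_2+R_3)E=X'+(\Sigma_1+\Sigma_2-\Sigma_3)E+\alpha E ,
\end{equation}
where $\alpha E$ is the diagonal tensor with entries $\alpha(x)s(x)$. Every term on the right splits, except possibly $\alpha E$. From now on, all tensors are adjusted by $R$.

Contract two copies of $\bE$ along two pairs of indices. The result is a matrix $M+\theta Y''$ with $M=\mathrm{diag}(s^2)$. By \eqref{eq:Eadj}, the ratio $Y''(x,x)/M(x,x)$ is $2\alpha(x)$ plus a function of the visible coordinates. By Lemma~\ref{lem:powers}(b), these ratios form the diagonal of the $\theta$-part of a limit gadget with real part $I$. Compare that limit gadget with $I$ itself. Lemma~\ref{lem:diff} shows that its diagonal depends only on the visible coordinates. Hence so does $\alpha$, and $\bE$ splits.

Finally, let $K$ be a gadget with $k\geq1$ terminals; the case $k=0$ is trivial. Consider the limit gadget
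\[
\bM(x,x')=\sum_{m\in Q^k}\bz_K(m)\prod_{j=1}^k\bE(m_j,x_j,x_j') .
\]
Its real part is diagonal, with positive entries $z_K(x)\prod_js(x_j)$. Since $\bE$ splits, the ratio of the $\theta$-part to the real part at $(x,x)$ is $y_K(x)/z_K(x)$ plus a function of the visible coordinates. The argument of the previous paragraph shows that $y_K/z_K$ depends only on the visible coordinates. That is, $\bz_K$ splits.
\end{proof}

\subsection{The reduction -- proof of Lemma~\ref{lem:easy}}

A \emph{local term} of $G$ is a quantity
\begin{equation}\label{eq:local}
\ip{X}{z^\Vc_{G'}}\big/Z_\Vc(G).
\end{equation}
Here $G'$ is obtained from $G$ by deleting a bounded number of edges and vertices, its terminals are vertices that have lost an edge, and $X$ comes from a fixed finite list of tensors. We first write $\Oc(G)$ as a sum of $O(n)$ local terms.

For $F\subseteq E(G)$, delete every edge of $F$ and attach a new leg to each of its two ends. This gives a gadget $G^F$. For each edge of $F$, contract the two corresponding indices of $\bz_{G^F}$ through $\bB$. Since $T^LT^{1-2L}T^L=T$, the result has the form $Z_\Sc(G)+\theta\,\Upsilon(G,F)$. For $F=\emptyset$ we have $\Upsilon(G,\emptyset)=Z_\Sc(G)\Oc(G)$. Order the edges and add them to $F$ one at a time.

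\paragraph{Adding one edge.}
Let $e=uv\notin F$. By \eqref{eq:y}, $\Upsilon(G,F)$ is a sum of terms of three kinds: one for each copy of a pattern in $G^F$ that $y^0$ counts, one for each terminal, and one for the $\theta$-part of each matrix $\bB$. A term that involves neither $e$ nor the two legs replacing it is the same in $\Upsilon(G,F)$ and $\Upsilon(G,F+e)$. Indeed, those legs and the real part of $\bB$ together reproduce the weight of $e$.

Let $B$ be the subgraph formed by the edges that have an end within distance $r$ of $\{u,v\}$. Let $\partial$ be the set of vertices of $B$ that meet an edge outside $B$. Let $G'$ be obtained by deleting the edges of $B$ and its vertices outside $\partial$. Regard $\partial$ as the set of terminals of both $B$ and $G'$. The remaining terms modify only the weight of $B$, so
\[
\Upsilon(G,F)-\Upsilon(G,F+e)=\ip{X}{z_{G'}}
\]
for a tensor $X$ that depends only on $B,\partial,e$ and $F\cap E(B)$.

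Make the same comparison in the gadget obtained from $B$ by attaching a leg to each vertex of $\partial$. We get two limit gadgets with the same positive real part. The difference of their $\theta$-parts is $X$ with $T^L$ applied at every index. By Lemma~\ref{lem:diff} and the invertibility of $T$, we have $X=X^\Vc\otimes z_B^\Uc$ for some $X^\Vc$. Since $\ip{z_B^\Uc}{z^\Uc_{G'}}=Z_\Uc(G)$, the difference $\Upsilon(G,F)-\Upsilon(G,F+e)$ divided by $Z_\Sc(G)$ is a local term.

\paragraph{After all edges have been added.}
The gadget $G^{E(G)}$ has one component for each vertex, consisting of that vertex and its legs. Adjust all these components, and all the matrices $\bB$, by $R$. This does not change their full contraction. By Lemma~\ref{lem:split}, they now all split. So $\Upsilon(G,E(G))$ is a sum of one term for each vertex $v$ and one for each edge $e$, and each term has $Z_\Uc(G)$ as a factor. After division by $Z_\Sc(G)$ these are local terms, with $G'=G-v$ and $G'=G-e$ respectively.

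\paragraph{Evaluating the local terms.}
All the tensors $X$ above are obtained from the parameters by arithmetic operations and square roots, so they can be computed to any precision. If no factor is visible, then $\Vc$ has one spin and \eqref{eq:local} is just the constant $X$. In that case $\Oc$ is locally determined.

Otherwise, attach a leg to each terminal of $G'$ to obtain a gadget $H$, and work in $\Vc$. By Lemma~\ref{lem:span}, there are fixed gadgets $g_1,\dots,g_m$ whose tensors span the invariant tensors with this number of indices. The tensor $z_H$ is invariant, so it is a fixed linear function of the numbers $\ip{z_H}{z_{g_i}}$. Each of these numbers is the partition function of the graph obtained by gluing $g_i$ to $H$, and is $O(\|z_H\|_1)$. Oracle calls with accuracy $\eta$ therefore give $z_H$, and hence $z_{G'}$, within $O(\eta)\|z_H\|_1$. By (P3), $\|z_H\|_1=O(Z_\Vc(G))$. One more call approximates $Z_\Vc(G)$, and we obtain \eqref{eq:local} within $O(\eta)$. Taking $\eta$ to be a small constant times $\epsilon/n$ proves Lemma~\ref{lem:easy}.\qed

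\subsection{Vertex-edge observables -- proof of Lemma~\ref{lem:ve}}

Recall that $a=\bar a$ and $b=\bar b$. For a vertex-edge observable, the matrix $S$ in \eqref{eq:y} is $\mathrm{diag}(a)$. So $\bz_K$ is simply the tensor of $K$ for the weights $\lambda(1+\theta a)$ and $A(1+\theta b)$, with products taken entrywise.

Suppose that neither $a$ nor the restriction of $b$ to the support of $A$ depends on coordinate $c$. Then every gadget satisfies $y(x)z(x')=y(x')z(x)$ whenever $x$ and $x'$ differ only in coordinate $c$. This polynomial identity passes to limit gadgets, so $\Pc_c$ is invisible.

Conversely, $\bE$ is diagonal, with entries $s(x)(1-\theta a(x)/2)$. Hence $R=0$ in Lemma~\ref{lem:split}. The lemma shows that $a$ depends only on the visible coordinates, and that $\bT=\bP'\bP^{-1}$ splits. We have
\[
\bT(x,x')=T(x,x')\Big(1+\theta\big(b(x,x')+\tfrac12a(x)+\tfrac12a(x')\big)\Big).
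\]
So $b$, on the support of $A$, also depends only on the visible coordinates.\qed

\section{Bipartite graphs}\label{sec:bip}

A \emph{two-sided system} has two spin sets $Q_1,Q_2$, a nonnegative matrix $A\in\R^{Q_1\times Q_2}$, and a positive weight for every spin. Its inputs are bipartite graphs with a given bipartition, and vertices on side $i$ take spins in $Q_i$. It is admissible if $A$ is square and invertible, and any $\Delta$ spins on one side have a common compatible spin on the other. Patterns are bipartite and their copies preserve sides. Products are taken on each side, and an automorphism is a pair of permutations preserving all weights. The function $\bar a$ is considered separately on each side. An ordinary system restricted to bipartite graphs is the case $Q_1=Q_2=Q$, with each bipartite pattern listed with both of its bipartitions.

Theorems~\ref{thm:prime} and~\ref{thm:main} hold for two-sided systems. The proofs apply with the following conventions.
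\begin{itemize}
\item Every terminal has a side, and only terminals on the same side are glued. Since $L$ is even, a leg starts and ends on the same side.
\item The symbol $T^j$ denotes the alternating product of $T$ and $T^{\mathsf T}$, or of their inverses if $j<0$. The objects $S,\bP,\bE,R$ are defined for each side separately. The matrices $\bP'$ and $\bB$, and the gadgets in $\Gc$, have one index on each side.
\item In the proof of Lemma~\ref{lem:span}, we use one vertex for each spin of each side. Edges join opposite sides. Wires join equal sides, and are replaced by paths of even length.
\item In the proof of Lemma~\ref{lem:aut}, we define a metric and find the common refinement on each side. The matrix $A$ then factors over the four parts by the same argument. If a Kronecker product is square and invertible, then so is each factor. In particular, a factor with one spin on one side has one spin on both.
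\end{itemize}
With these conventions, every graph constructed in the proofs is bipartite.

\begin{thebibliography}{GSVY16}\small
\bibitem[CGG+16]{Cai16} J.-Y. Cai, A. Galanis, L. A. Goldberg, H. Guo, M. Jerrum, D. \v{S}tefankovi\v{c} and E. Vigoda. \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. \emph{J. Comput. System Sci.} 82, 2016.
\bibitem[DG00]{DG00} M. Dyer and C. Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures Algorithms} 17, 2000.
\bibitem[GCD23]{GCD23} A. Govorov, J.-Y. Cai and M. Dyer. A dichotomy for bounded degree graph homomorphisms with nonnegative weights. \emph{J. Comput. System Sci.} 132, 2023.
\bibitem[Ger64]{Ger64} M. Gerstenhaber. On the deformation of rings and algebras. \emph{Ann. of Math.} 79, 1964.
\bibitem[GSV15]{GSV15} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda. Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region. \emph{J. ACM} 62, 2015.
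\bibitem[GSV20]{GSV20} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda. The complexity of approximating averages on bounded-degree graphs. \emph{FOCS}, 2020.
\bibitem[GSV22]{GSV22} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda. Approximating observables is as hard as counting. arXiv:2206.11606, 2022.
\bibitem[GSVY16]{GSVY16} A. Galanis, D. \v{S}tefankovi\v{c}, E. Vigoda and L. Yang. Ferromagnetic Potts model: refined \#BIS-hardness and related results. \emph{SIAM J. Comput.} 45, 2016.
\bibitem[JS93]{JS93} M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22, 1993.
\bibitem[Lov06]{Lov06} L. Lov\'asz. The rank of connection matrices and the dimension of graph algebras. \emph{European J. Combin.} 27, 2006.
\bibitem[LS09]{LS09} L. Lov\'asz and B. Szegedy. Contractors and connectors of graph algebras. \emph{J. Graph Theory} 60, 2009.
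\bibitem[LY26]{LY26} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.
\bibitem[McK71]{McK71} R. McKenzie. Cardinal multiplication of structures with a reflexive relation. \emph{Fund. Math.} 70, 1971.
\bibitem[SS14]{SS14} A. Sinclair and P. Srivastava. Lee--Yang theorems and the complexity of computing averages. \emph{Comm. Math. Phys.} 329, 2014.
\bibitem[SSS15]{SSS15} L. J. Schulman, A. Sinclair and P. Srivastava. Symbolic integration and the complexity of computing averages. \emph{FOCS}, 2015.
\bibitem[Tar92]{Tar92} C. Tardif. Prefibers and the Cartesian product of metric spaces. \emph{Discrete Math.} 109, 1992.
\end{thebibliography}

\appendix

\section{Proofs of Theorems~\ref{thm:col} and~\ref{thm:potts}}\label{app:ex}

Let $A$ have $\beta$ on the diagonal and $1$ elsewhere, and let $\lambda\equiv1$. Colourings are the case $\beta=0$. The eigenvalues of $A$ are $\beta-1$ and $\beta+q-1$, so the systems in both theorems are admissible. In both the ordinary and the two-sided sense, the automorphisms are the permutations of the $q$ colours.

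These systems are prime. Indeed, in the metric of Appendix~\ref{app:alg}, any two distinct spins are at the same distance. In a nontrivial product, distances add over the factors, so at least two different nonzero distances occur.

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
The susceptibility has $\bar b(x,x')=[x=x']$, which is not constant on the support of $A$. Apply Theorem~\ref{thm:prime} and its two-sided version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
By Theorem~\ref{thm:prime}, it suffices to show that the mean is not locally determined. If it were, ordering the edges of the cycle $C_n$ consecutively would show that $\Oc(C_n)$ is an affine function of $n$ for large $n$. Put $t=q-1$. The cycle $C_n$ has $t^n+(-1)^nt$ proper colourings. Identifying the ends of a two-edge path gives
\[
\Oc(C_n)=n\,\frac{t\big(t^{n-2}+(-1)^nt\big)}{t^n+(-1)^nt}
=\frac nt+\frac{(-1)^nn(t^2-1)}{t^n+(-1)^nt}.
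\]
The last term tends to zero and is never zero, so this function is not eventually affine.
\end{proof}

Theorem~\ref{thm:prime} also gives the 2-spin theorem of~\cite{GSV22}. An antiferromagnetic 2-spin system has $A=\left(\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right)$ with $\beta\gamma<1$ and $(\beta,\gamma)\neq(0,0)$, so it is admissible and prime. Unless it is the Ising model without a field, it has no nontrivial automorphism, even as a two-sided system. Every observable that is non-trivial on bipartite graphs in the sense of~\cite{GSV22} is then equivalent to the partition function. In the tree non-uniqueness region, that partition function is \#BIS-hard on bipartite graphs of maximum degree $\Delta$~\cite{Cai16}.

\section{Proofs of Lemmas~\ref{lem:span} and~\ref{lem:aut}}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
The tensor of a gadget is clearly invariant. For the converse, consider \emph{networks}: multigraphs, with loops allowed and with no degree bound, that have two kinds of links. An \emph{edge} has weight $A(x,x')$, and a \emph{wire} has weight $[x=x']/\lambda(x)$. Each terminal is a pendant vertex attached by a wire.

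The tensor of a network is a linear combination of tensors of gadgets. To see this, replace each non-terminal vertex by a path of wires, and distribute the ends of its links so that each new vertex receives at most one. This leaves the tensor unchanged and makes all degrees at most three. A path with $2j$ edges between two vertices acts as a link of weight $\Lambda^{-1/2}T^{2j}\Lambda^{-1/2}$. Since $T$ is invertible, the Cayley--Hamilton theorem expresses $I$ as a linear combination of the matrices $T^{2j}$ with $j\geq L$. So each wire is a linear combination of long even paths. Expanding all wires gives simple graphs of maximum degree three whose terminals have legs.

Placing $j\geq0$ parallel edges between $u$ and $v$ inserts the factor $A(\sigma_u,\sigma_v)^j$. Placing $j$ wire loops at $v$ inserts the factor $\lambda(\sigma_v)^{-j}$. By polynomial interpolation, linear combinations of networks can insert any function of $A(\sigma_u,\sigma_v)$ and any function of $\lambda(\sigma_v)$.

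Take one vertex $v_x$ for each $x\in Q$. For all $x,x'\in Q$, including $x=x'$, insert the indicators of
\[
A(\sigma_{v_x},\sigma_{v_{x'}})=A(x,x')\qquad\text{and}\qquad\lambda(\sigma_{v_x})=\lambda(x).
\]
The configurations that survive are the maps $\gamma:x\mapsto\sigma_{v_x}$ that preserve $A$ and $\lambda$. Such a map is injective because the rows of $A$ are distinct, so it is an automorphism. Given $x_1,\dots,x_k$, attach the $j$th terminal to $v_{x_j}$ by a wire. The resulting tensor is a positive multiple of the indicator of the orbit of $(x_1,\dots,x_k)$. These indicators span the invariant tensors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aut}]
For an admissible system, $M=T^2$ is positive definite and has positive entries. So
\[
d_0(x,x')=\log\frac{\sqrt{M(x,x)M(x',x')}}{M(x,x')}
\]
is finite, and is positive for $x\neq x'$. Let $d$ be the shortest-path metric on $Q$ with edge lengths $d_0$. In a product, $d_0$ is the sum of the corresponding functions of the factors. Hence $d$ is the sum of the metrics of the factors.

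\emph{Two factorizations have a common refinement.} Suppose that the system factors both as $Q=X_1\times X_2$ and as $Q=X_1'\times X_2'$. Fix a base point, and let $F$ be the set of spins that have the same $X_2'$-coordinate as the base point. By the triangle inequality in $X_1'$, the set $F$ contains every $x''$ with $d(x,x'')+d(x'',x')=d(x,x')$ for some $x,x'\in F$. In the first factorization, if $(x_1,x_2)$ and $(x_1',x_2')$ lie in $F$, then $(x_1,x_2')$ is such a point. Thus $F=Y_1\times Y_2$ with $Y_i\subseteq X_i$.

Every spin $x$ has a unique nearest point in $F$, namely the one with the same $X_1'$-coordinate. In the first factorization, this nearest point is found separately in each coordinate. So, identifying $X_1'$ with $F$, the projection onto $X_1'$ is a product of maps $X_1\to Y_1$ and $X_2\to Y_2$. In the same way $X_2'$ is identified with a set $W_1\times W_2$, and the projection onto $X_2'$ is a product of maps $X_i\to W_i$. The two projections together form a bijection. Hence each map $X_i\to Y_i\times W_i$ is a bijection, and
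\[
Q=Y_1\times W_1\times Y_2\times W_2,\qquad X_i=Y_i\times W_i,\qquad X_1'=Y_1\times Y_2,\qquad X_2'=W_1\times W_2 .
\]

View $A$ as a function of four pairs of spins, one from each of these four parts. It factors according to both groupings of the parts. Fix the pairs in $Y_2$ and $W_2$ at values taken from a nonzero entry of $A$. The second factorization then shows that the matrix on $X_1$ factors over $Y_1$ and $W_1$. Likewise, the matrix on $X_2$ factors over $Y_2$ and $W_2$. The four nonnegative factors are unique once their largest entries are scaled to $1$, so they inherit the symmetry of $A$. The same argument applies to $\lambda$. The four parts are therefore spin systems, and they refine both factorizations.

\emph{Automorphisms.} Let $\gamma$ be an automorphism of a product of primes $\Pc_c$, and fix indices $c,c'$. Apply the refinement to the factorization that separates $x_c$ from the other coordinates of $x$, and the one that separates $(\gamma x)_{c'}$ from the other coordinates of $\gamma x$. Then $\Pc_c$ is the product of the systems on $Y_1$ and $W_1$, so one of them has a single spin.

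If $W_1$ has a single spin, then so does $Y_2$, because $\Pc_{c'}$ is prime. In this case $(\gamma x)_{c'}$ is the image of $x_c$ under an isomorphism $\Pc_c\to\Pc_{c'}$. If $Y_1$ has a single spin, then $x_c$ stays fixed when only coordinate $c'$ of $\gamma x$ is changed. The second case cannot occur for every $c'$, since $x_c$ is not constant. So each $c$ has an index $c'$ of the first kind. Distinct $c$ give distinct $c'$, because the coordinates of $x$ vary independently. Hence $\gamma$ permutes the factors and acts on each of them by an isomorphism.
\end{proof}

\end{document}
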